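\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pat}{\mathcal{P}}
\newcommand{\mb}{\overline{m}}
\newcommand{\fact}[1]{\medskip\noindent\textsc{Fact #1:}}

\title{Graphs with few realizations and Erd\H{o}s--Gallai near-equalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph a hereditary $k$-unigraph if the degree sequence of each of its induced subgraphs has at most $k$ nonisomorphic realizations. Barrus characterized these graphs for $k=1$. For every $k$ we characterize them as compositions of expanded spiders and members of finitely many further families. We show that they have finitely many minimal forbidden induced subgraphs and can be recognized in linear time.

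These results rest on a structure theorem that assumes nothing about induced subgraphs. An indecomposable graph whose degree sequence has at most $k$ realizations is an expanded spider, or it has at most $4k$ distinct degrees and is, with $k^{O(1)}$ exceptions, a composition of pieces of three explicit types. Consequently, whether a sequence of length $n$ has at most $k$ nonisomorphic realizations can be decided in time $2^{k^{O(1)}}n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A degree sequence usually has many nonisomorphic realizations. At the other extreme are the \emph{unigraphs}, which their degree sequences determine up to isomorphism, and the \emph{hereditary unigraphs}, all of whose induced subgraphs are unigraphs. These classes lie at the top of a well-understood chain:
\begin{equation}\label{eq:chain}
\text{threshold}\subset\text{matrogenic}\subset\text{hereditary unigraph}\subset\text{unigraph}.
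\end{equation}
Unigraphic sequences were studied by Koren~\cite{Koren} and recognized in linear time by Kleitman and Li~\cite{KL}, and Tyshkevich~\cite{Tysh} described all unigraphs through her canonical decomposition. Barrus found the sixteen forbidden induced subgraphs for hereditary unigraphs in~\cite{B12} and then proved the following. (The terminology is recalled in Section~\ref{sec:decomp}.)

\begin{thm}[Barrus~\cite{B13}]\label{thm:barrus}
A graph is a hereditary unigraph if and only if each canonical component is an expanded spider or, up to complementation, is $C_5$ or $K_{1,a}+bK_2$ with $a,b\ge1$. These conditions can be tested on the degree sequence in linear time.
\end{thm}

It is natural to ask how much of this survives when a few realizations are allowed. Let $r(G)$ be the number of isomorphism classes of graphs with the degree sequence of $G$, and let $h(G)$ be the maximum of $r$ over the induced subgraphs of $G$. We call $G$ a \emph{hereditary $k$-unigraph} if $h(G)\le k$. Every graph is one for some $k$.

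We extend Theorem~\ref{thm:barrus} to all $k$. A \emph{pattern} is a finite graph with marked parts that may be repeated, as a leaf and an edge are repeated in $K_{1,a}+bK_2$. The resulting graphs are its \emph{expansions} (Definition~\ref{def:pattern}).

\begin{thm}\label{thm:main}
There are finite sets $\Pat_1,\Pat_2,\dots$ of patterns such that the following hold for each $k\ge1$.
\begin{enumerate}
\item[\textup{(a)}] A graph with canonical components $G_0,\dots,G_t$ is a hereditary $k$-unigraph if and only if there are positive integers $k_i$ with $k_0\cdots k_t\le k$ such that each $G_i$ is an expanded spider or an expansion of a member of $\Pat_{k_i}$.
\item[\textup{(b)}] The hereditary $k$-unigraphs have finitely many minimal forbidden induced subgraphs.
\item[\textup{(c)}] They can be recognized in linear time. One can also decide in linear time whether some, and whether every, realization of a degree sequence is a hereditary $k$-unigraph.
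\end{enumerate}
\end{thm}

We prove that the finite lists in Theorem~\ref{thm:main} exist, but we do not compute them for $k\ge2$. The shape of the components, however, can be described explicitly, and this does not require the hereditary hypothesis. Roughly, a graph is \emph{$c$-tame} if, with a number of exceptions controlled by $c$, it is a composition of pieces built on star forests in one of three ways. Definition~\ref{def:frame} gives this notion and its hereditary version precisely.

\begin{thm}\label{thm:tame}
There is a polynomial $p$ for which the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $r(G)\le k$, then each canonical component of $G$ that is not an expanded spider has at most $4k$ distinct degrees and is $p(k)$-tame. Conversely, every $c$-tame graph has $r\le2^{p(c)}$.
\item[\textup{(b)}] If $h(G)\le k$, then each such component is strongly $p(k)$-tame. Conversely, every strongly $c$-tame graph has $h\le2^{p(c)}$.
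\item[\textup{(c)}] Given $k$ and the degree sequence of an $n$-vertex graph $G$, one can compute $\min\{r(G),k+1\}$ in time $O(2^{p(k)}n)$.
\end{enumerate}
\end{thm}

The closest later work that we know is that of Barrus, Trenk, and Whitman~\cite{BTW}, who characterized the induced subgraphs of unigraphs and gave another description of hereditary unigraphs. Ichishima and Muntaner-Batle~\cite{IM} constructed infinite families of sequences with exactly $k$ realizations. Schv\"ollner~\cite{Sch} classified the indecomposable graphs admitting at most four 2-switches, a condition which, unlike ours, bounds the number of vertices. The proof of Rao's conjecture by Chudnovsky and Seymour~\cite{CS} gives finitely many obstructions for hereditary classes that are also closed under change of realization; we do not use that closure property. We know of no earlier structure theorem for $r\le k$ or $h\le k$ with $k\ge2$.

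Two of our tools come from other subjects. We use the balanced realizations of joint degree matrices studied by Czabarka, Dutle, Erd\H{o}s, and Mikl\'os~\cite{CDEM}. The plan of finding a forest of vertex classes joined by star forests is modeled on the description of graphs identified by color refinement, due to Arvind, K\"obler, Rattan, and Verbitsky~\cite{AKRV} and to Kiefer, Schweitzer, and Selman~\cite{KSS}.

Section~\ref{sec:decomp} reduces our questions to indecomposable graphs, and Section~\ref{sec:degrees} bounds their number of distinct degrees. Section~\ref{sec:tame} defines tame graphs, relates them to the Erd\H{o}s--Gallai inequalities, and counts their realizations. The structure theorem is proved in Section~\ref{sec:structure} and applied to hereditary $k$-unigraphs in Section~\ref{sec:her}. Section~\ref{sec:alg} gives the algorithms.

Graphs are finite and simple, $\overline G$ is the complement of $G$, and $+$ denotes disjoint union. A \emph{realization} of $G$ is a graph on $V(G)$ in which every vertex has the same degree as in $G$. A \emph{class} is the set of all vertices having one given degree. An \emph{invariant} is a quantity that agrees on isomorphic realizations. Isomorphisms between realizations preserve every class, so invariants may refer to individual classes. Note that $r(\overline G)=r(G)$.

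\section{Realizations and the canonical decomposition}\label{sec:decomp}

In this section we collect known results and show that $r$ and $h$ are multiplicative.

Let $H$ be a split graph with independent set $A$ and clique $B$; we call these sets its \emph{sides}. The \emph{composition} $(H,A,B)\circ H_0$ arises from $H+H_0$ by joining all of $B$ to all of $V(H_0)$. A graph is \emph{indecomposable} if it is not a composition of two graphs with nonempty vertex sets. A \emph{2-switch} replaces two disjoint edges $xy,x'y'$ by two former nonedges $yx',y'x$.

\begin{thm}[Tyshkevich~\cite{Tysh}]\label{thm:tysh}
Every graph can be written as $(G_t,A_t,B_t)\circ\dots\circ(G_1,A_1,B_1)\circ G_0$ with all $G_i$ indecomposable. The sequence of these \emph{canonical components} is unique up to isomorphisms preserving the $A_i$ and $B_i$. Their degree sequences can be computed from that of the graph in linear time.
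\end{thm}

\begin{thm}[Barrus and West~\cite{BW}]\label{thm:bw}
The vertex sets of the canonical components are the connected components of the hypergraph whose edges are the $4$-sets on which a 2-switch can be performed.
\end{thm}

In particular, every vertex of an indecomposable split graph other than $K_1$ lies on an induced $P_4$, so the sides of such a graph are unique.

An \emph{expanded spider} is $K_1$ or a split graph with sides $P,Q$, in either order, having the following property. We have $|Q|\ge2$, and there is a surjection $\varphi:P\to Q$ such that either $\varphi(v)$ is the only neighbor of $v$ in $Q$ for all $v\in P$, or it is the only nonneighbor of $v$ in $Q$ for all $v\in P$. Apart from $K_1$, these are the top- and bottom-expanded spiders of~\cite{B13}.

\begin{lem}\label{lem:chain}
Starting from any realization of $G$, one can list $r(G)$ realizations, one from each isomorphism class, so that each after the first arises from an earlier one by a 2-switch.
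\end{lem}
\begin{proof}
Any two realizations are connected by 2-switches~\cite{FHM}. So if a partial list misses an isomorphism class, some graph isomorphic to a listed one has a 2-switch into a missing isomorphism class. Perform the corresponding 2-switch on the listed graph.
\end{proof}

\begin{lem}\label{lem:product}
If $G$ has canonical components $G_0,\dots,G_t$, then $r(G)=\prod r(G_i)$ and $h(G)=\prod h(G_i)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:bw}, a 2-switch takes place within one component. It preserves the sides of a split component, and, being reversible, it leaves the component indecomposable. The realizations of $G$ are therefore the compositions of realizations of the $G_i$, and Theorem~\ref{thm:tysh} gives the first formula. If $H$ is induced in $G$, then by Theorem~\ref{thm:bw} its components are those of the graphs $H\cap G_i$. Hence $r(H)=\prod r(H\cap G_i)$, and the factors can be maximized independently.
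\end{proof}

\section{The number of distinct degrees}\label{sec:degrees}

Expanded spiders may have arbitrarily many distinct degrees. We now show that they are the only indecomposable graphs with few realizations that can do so.

A list of integers is \emph{level} if its entries differ by at most $1$. Its length and sum then determine it up to order. To \emph{deal} labeled tokens to a set of vertices is to line the tokens up with equal labels consecutive and hand them out cyclically. The totals received are level, as are the numbers received of each label. We use two elementary facts.
\begin{enumerate}
\item[(L1)] Suppose that two lists have the same sum, the second is level, and the entries of the first lie between $0$ and the length of the second. Then they are the degree lists of the two parts of a bipartite graph. (Deal the edges.)
\item[(L2)] A level list of $n$ integers in $[0,n-1]$ with even sum is graphic. (Among graphs with the right number of edges, minimize the sum of the squared degrees.)
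\end{enumerate}

For classes $X,Y$, possibly equal, let $m(X,Y)$ and $\mb(X,Y)$ count the ordered pairs of distinct vertices in $X\times Y$ that are adjacent and nonadjacent, respectively. The matrix $m$ is an invariant. The \emph{profile} of a vertex lists its numbers of neighbors in the various classes. A graph is \emph{balanced} if, for all $X$ and $Y$, the numbers of neighbors in $X$ of the vertices of $Y$ are level. Part (a) of the next lemma is known; see~\cite{CDEM}.

\begin{lem}\label{lem:jdm}
\textup{(a)} Let $m'$ be a symmetric integer matrix with even diagonal, with the row sums of $m$, and with $0\le m'\le m+\mb$ entrywise. Then $m'$ is the matrix of a balanced realization of $G$.

\textup{(b)} Let $G$ be balanced and let $Y$ be a class. Assign to each $y\in Y$ an integer vector $\sigma(y)$ whose entries sum to the degree of $y$ and satisfy $0\le\sigma_X(y)\le|X|$. If $\sum_y\sigma_X(y)=m(Y,X)$ for all $X$ and the list $(\sigma_Y(y))_{y\in Y}$ is graphic, then these are the profiles of $Y$ in some realization.
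\end{lem}
\begin{proof}
For (a), deal to each class $Y$ a collection containing $m'(Y,X)$ tokens labeled $X$ for every $X$. Realize the resulting profiles one pair of classes at a time, by (L1) and (L2). For (b), rebuild $G[Y]$, and use (L1) to rebuild the edges between $Y$ and each other class.
\end{proof}

\begin{thm}\label{thm:degrees}
An indecomposable graph $G$ with $r(G)\le k$ is an expanded spider or has at most $4k$ classes.
\end{thm}
\begin{proof}
Suppose that there are more than $4k$ classes. Let $J$ be the graph on the classes, with loops allowed, in which $XY$ is an edge when $m(X,Y)$ and $\mb(X,Y)$ are both positive. Call a quadruple $(X,Y,X',Y')$ with $X\ne X'$ and $Y\ne Y'$ \emph{open} if $G$ has two distinct edges of types $XY,X'Y'$ and two distinct nonedges of types $YX',Y'X$. Let $\Omega$ be the set of classes occurring in open quadruples. By symmetry, any member of $\Omega$ occurs in the first position of one.

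Exchanging the two edges for the two nonedges changes $m$ by $-(uv^{\mathsf T}+vu^{\mathsf T})$, where $u=e_X-e_{X'}$ and $v=e_Y-e_{Y'}$ are differences of unit vectors. By Lemma~\ref{lem:jdm}(a), the new matrix belongs to a realization. Row $X$ changes, since $v+v_Xu=0$ would give $2v_X=0$ and then $v=0$. A 2-switch changes at most four rows of $m$, so Lemma~\ref{lem:chain} yields $|\Omega|\le4(k-1)$.

Suppose that $(X,Y,X',Y')$ is open and that a class $W$ outside it is adjacent to $X$ in $J$. If there is a nonedge of type $X'W$, then $(X,W,X',Y')$ is open, and otherwise $(X,Y,X',W)$ is. Thus $\Omega$ is a union of components of $J$. The classes of the vertices of a 2-switch either form an open quadruple or satisfy $X=X'$ or $Y=Y'$, and in the latter cases they lie in one component of $J$. By Theorem~\ref{thm:bw}, $\Omega$ contains all classes or none. Hence $\Omega=\emptyset$, and $J$ is connected.

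Consider a walk $X,Y,X',Y'$ in $J$ through at least three classes, with $X\ne X'$, $Y\ne Y'$, and $X\ne Y'$. There is a nonedge or an edge of type $XY'$, making $(X,Y,X',Y')$ or $(X,Y',X',Y)$ open. So no such walk exists. As $J$ is connected and has at least five vertices, it is a star without loops. Let $Y$ be its center, and let $U$ be the union of the other $t\ge4k$ classes.

Outside the edges of $J$, adjacency depends only on the classes involved. Hence all vertices of $Y$ have the same number $D$ of neighbors in $U$, and every vertex of $U$ has both a neighbor and a nonneighbor in $Y$. Also $Y$ is an independent set or a clique. In the first case a nonedge of type $XX'$ inside $U$ would make $(X,Y,Y,X')$ open. In the second, an edge of that type would make $(Y,Y,X,X')$ open. So $G$ is split with sides $Y$ and $U$. If $D\in\{1,|U|-1\}$, it is an expanded spider.

Suppose that $2\le D\le|U|-2$. Any $D$-subset of $U$ can serve as the neighborhood in $U$ of a vertex of $Y$: the remaining demands of the vertices of $U$ lie in $[0,|Y|-1]$, so (L1) completes a realization. Put $i=\min\{D,t-2\}$, and fix one representative of each class in $U$ and $D-i$ other vertices of $U$. Adding any $i$ representatives to the latter shows that at least $\binom ti\ge\binom t2$ profiles occur in $Y$ over all realizations.

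Now form one realization by dealing the edges at the vertices of $U$ to $Y$, class by class. Among the first $a$ tokens, the $j$th vertex of $Y$ receives $\lfloor a/|Y|\rfloor$, plus one if $j\le a\bmod|Y|$. As $j$ increases, the profile therefore changes at most $t-1$ times. A 2-switch changes at most four profiles, so Lemma~\ref{lem:chain} gives $\binom t2\le t+4(k-1)$. This is false for $t\ge4k$.
\end{proof}

The bound has the right order. For $k\ge3$, take a clique $x_1,\dots,x_k$, attach $i$ pendant vertices to $x_i$, and add a vertex $e$ adjacent to $x_2,\dots,x_k$. This graph is indecomposable, is not an expanded spider, and has $k+2$ classes. Its realizations are classified by the clique vertex that $e$ misses, so $r=k$.

\section{Tame graphs and Erd\H{o}s--Gallai near-equalities}\label{sec:tame}

Barrus~\cite{B13} read the canonical decomposition from the Erd\H{o}s--Gallai inequalities that hold with equality. Inside a component we need an approximate decomposition, which corresponds to inequalities with small slack.

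A \emph{layering} is a function $w:V(G)\to\{-\ell,\dots,\ell\}$. \emph{Layer $j$} is the set $\{v:|w(v)|=j\}$. For $j>0$ its \emph{sides} are the possibly empty sets $w^{-1}(j)$ and $w^{-1}(-j)$. A pair $uv$ of distinct vertices is \emph{free} if $w(u)+w(v)=0$. It is \emph{stray} if it is a nonedge with $w(u)+w(v)>0$ or an edge with $w(u)+w(v)<0$. When no pair is stray, $G$ is the composition of its layers. Passing to $\overline G$ and $-w$ preserves free pairs and stray pairs.

\begin{defn}\label{def:frame}
A \emph{$c$-frame} consists of a layering with $\ell\le c$ and at most $c$ stray pairs, a set $S$ of at most $c$ vertices, and two choices in each layer. First, either the free edges or the free nonedges of the layer are declared to be its \emph{links}; we write $f(v)$ for the number of links at $v$. Second, a subset of the layer is declared to be its set of \emph{leaves}. The \emph{excess} $\sum\max\{f(v)-1,0\}$, summed over these leaves, must be at most $c$, and the layer must have one of three types:
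\begin{enumerate}
\item[\textup{(I)}] the leaves form one side;
\item[\textup{(II)}] the leaves form one side less a single vertex $e\in S$, and all vertices of the other side outside $S$ have the same degree in $G$;
\item[\textup{(III)}] the leaves are all the vertices of the layer outside $S$.
\end{enumerate}
Layer $0$ must have type \textup{(III)}. A graph is \emph{$c$-tame} if it has a $c$-frame and at most $c$ classes. It is \emph{strongly $c$-tame} if it has a $c$-frame with no layer of type \textup{(II)} and with $f(v)\le c$ for all $v\notin S$.
\end{defn}

Only the signs of the sums $w(u)+w(v)$ matter. Any real-valued $w$ therefore gives a layering once its nonzero absolute values are renumbered $1,2,\dots$ in increasing order. To \emph{detach} a subset of a side, or one vertex of layer $0$, is to change its value by $\pm\frac14$. The set then lies in a layer without free pairs, which has type (I). Among its formerly free pairs, either the nonedges or the edges become stray, as we choose. No other pair is affected. We will never detach from both sides of a layer.

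Frames can be read from the degrees $d(v)$. Since $\sum_vw(v)d(v)$ is the sum of $w(u)+w(v)$ over all edges $uv$, we have
\begin{equation}\label{eq:defect}
\delta(w):=\sum_{\{u,v\}}\max\{w(u)+w(v),0\}-\sum_vw(v)d(v)=\sum_{uv\text{ stray}}|w(u)+w(v)|.
\end{equation}
With $n=|V(G)|$, $B_j=\{v:w(v)\ge j\}$, and $A_j=\{v:w(v)\le-j\}$, the same quantity is
\[\delta(w)=\sum_{j=1}^{\ell}\Big(|B_j|(n-1-|A_j|)+\sum_{v\in A_j}d(v)-\sum_{v\in B_j}d(v)\Big).\]
Each summand is the slack in an inequality of Fulkerson, Hoffman, and McAndrew~\cite{FHM}. It is the slack in the $t$th Erd\H{o}s--Gallai inequality when $B_j$ consists of $t$ vertices of largest degree and $A_j$ consists of the other vertices of degree less than $t$.

In a layer whose links are edges, put $\hat f(v)=d(v)-|\{u\ne v:w(u)+w(v)>0\}|$. In the other layers, apply this formula to $\overline G$ and $-w$. A \emph{numerical $c$-frame} is defined like a $c$-frame, with $\delta(w)$ in place of the number of stray pairs and $\hat f$ in place of $f$. This is a condition on the degree sequence alone.

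\begin{lem}\label{lem:transfer}
A $c$-frame is a numerical $(2\ell+3)c$-frame. A numerical $c$-frame is a $3c$-frame of every realization.
\end{lem}
\begin{proof}
Each stray pair contributes between $1$ and $2\ell$ to~\eqref{eq:defect}, and $|f(v)-\hat f(v)|$ is at most the number of stray pairs at $v$.
\end{proof}

Given a graph with a $c$-frame, let $Z_1$ consist of $S$, the ends of the stray pairs, and the leaves with at least two links. The \emph{core} $Z$ consists of $Z_1$ and all vertices linked to leaves in $Z_1$. We have $|Z_1|\le3c+c(c+1)$ and $|Z|\le2|Z_1|+c(c+1)\le12c^2$. Every link outside $Z$ has a leaf with no other link as an end, so the links outside $Z$ form a star forest. In a layer of type (I) or (II) no two leaves are linked, so all links at a leaf in $Z$ lie inside $Z$.

\begin{lem}\label{lem:core}
Let two realizations have the same frame. If some permutation of the vertices preserving degrees, $w$, $S$, and the leaves restricts to an isomorphism between the graphs induced on their cores, then the realizations are isomorphic.
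\end{lem}
\begin{proof}
After applying the permutation, we may assume that the realizations have the same core $Z$ and agree on it. They also agree on all nonfree pairs not contained in $Z$, because these are not stray. Let $H$ and $H'$ be their graphs of links not contained in $Z$. Every vertex has the same degree in $H$ as in $H'$. It suffices to carry $H$ to $H'$ by a permutation that preserves $w$ and fixes $Z$ pointwise, and we do this layer by layer.

In type (I), $H$ consists of stars centered on the side without leaves, and their pendant vertices are leaves outside $Z$. The degrees determine it up to a permutation of these leaves.

In type (II), let $Q$ be the side without leaves. The vertices of $Q-Z$ have equal degrees in $H$, and they include all neighbors of $e$ in $H$ and in $H'$. Permute them so that $e$ has the same neighbors in both graphs, and continue as in type (I).

In type (III), the vertices outside $Z$ have degree at most $1$ in $H$. So $H$ consists of stars centered in $Z$, a matching, and isolated vertices. The degrees determine it up to a $w$-preserving permutation of the vertices of degree $1$ outside $Z$.
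\end{proof}

\begin{thm}\label{thm:converse}
A $c$-tame graph has $r\le2^{(c+1)^{O(1)}}$, and a strongly $c$-tame graph has $h\le2^{(c+1)^{O(1)}}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:transfer}, all realizations of a $c$-tame graph share an $O(c^2)$-frame, so their cores have $O(c^4)$ vertices. Color each vertex by its degree, its value of $w$, and whether it is in $S$ or is a leaf. There are $O(c^2)$ colors. A color-preserving isomorphism of cores extends to a color-preserving permutation of all vertices. By Lemma~\ref{lem:core}, $r$ is therefore at most the number of colored graphs of this size.

Strong $c$-tameness passes to induced subgraphs. In a strongly $c$-tame graph, all but $3c$ vertices lie outside $S$ and on no stray pair. The degree of such a vertex $v$ is determined by $w(v)$ and by $f(v)\le c$. Thus every induced subgraph is $O(c^2)$-tame.
\end{proof}

An exponential bound is unavoidable here. Every graph on $c$ vertices is strongly $c$-tame, and these graphs form at least $2^{\binom c2}/c!$ isomorphism classes but have at most $4^c$ degree sequences.

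\section{Graphs with at most $k$ realizations}\label{sec:structure}

We now construct a frame for a graph with few realizations and few classes. We first examine a single class and a pair of classes. In both cases the subgraph in question may be replaced by any other with the same degrees.

\begin{lem}\label{lem:one}
If $G$ is balanced, $r(G)\le k$, and $Y$ is a class with $|Y|\ge14k$, then $\min\{m(Y,Y),\mb(Y,Y)\}<|Y|+6k$.
\end{lem}
\begin{proof}
Let $G[Y]$ have $q$ vertices, $\mu$ edges, and maximum degree $\Delta$. If the lemma fails, then after complementing we may assume that $q+6k\le2\mu\le q(q-1)/2$, so $\Delta\le q/2$. The maximum number of vertex-disjoint triangles inside $Y$ is an invariant, and a 2-switch changes it by at most $2$. We show that it can be at most $1$ and can be at least $2k$, contradicting Lemma~\ref{lem:chain}.

If $q$ is even, (L1) gives a bipartite graph with equal parts, $\mu$ edges, and level degrees. If $q$ is odd, join a vertex of degree $\Delta$ to $\Delta$ others of largest degree. The remaining demands are level and call for $\mu-\Delta\le(q-1)(q-2)/4$ edges, so they can be met by a bipartite graph in the same way.

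For the other extreme, at least $6k$ vertices have degree at least $2$ in $G[Y]$. Place $2k$ disjoint triangles on such vertices. Give these vertices, in turn, their remaining neighbors among the other $q-6k$ vertices, always choosing those of largest remaining demand. The demands stay level, and they stay nonnegative because $6k(\Delta-2)\le(q-6k)(\Delta-1)$. They are at most $\Delta\le q-6k-1$, so (L2) completes the graph.
\end{proof}

\begin{lem}\label{lem:two}
If $G$ is balanced, $r(G)\le k$, and $X,Y$ are distinct classes with $|X|\le|Y|$, then $\min\{m(X,Y),\mb(X,Y)\}\le|Y|+100k^3$.
\end{lem}
\begin{proof}
Degrees and neighborhoods in this proof refer to the bipartite graph between $X$ and $Y$. Put $s=|X|$, $q=|Y|$, and $\mu=m(X,Y)$. If the lemma fails, we may assume that $q+100k^3<\mu\le sq/2$, so $s\ge3$. At least $\min\{q,\mu-q\}$ vertices of $Y$, and at least $\min\{s,\mu-s\}$ vertices of $X$, have degree at least $2$.

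Suppose first that $\mu\ge4ks$. Then $q\ge8k$, and the degrees in $X$ lie in $[4k,q-4k]$. If $s\ge4$, some $4k$ vertices of $Y$ have a common degree $b$ with $2\le b\le\lceil s/2\rceil\le s-2$. Choose distinct $x_1,\dots,x_4\in X$, and form $N_1,\dots,N_4$ by adding
\[\{x_1,x_3\},\quad\{x_2,x_4\},\quad\{x_1,x_2\},\quad\{x_3,x_4\}\]
to a fixed set of $b-2$ other vertices of $X$. If $s=3$, then $Y$ has at least $2k$ vertices of each of the degrees $1$ and $2$, and we let $N_1,\dots,N_4$ be $\{x_1\},\{x_2,x_3\},\{x_2\},\{x_1,x_3\}$.

In either case give $2k$ vertices of $Y$ the neighborhood $N_1$, give $2k$ others the neighborhood $N_2$, and complete the graph by (L1). For $0\le j\le2k$, replacing $j$ pairs $N_1,N_2$ by $N_3,N_4$ preserves all degrees. The sum of the squared multiplicities of the neighborhoods of vertices of $Y$ is an invariant. It is strictly convex in $j$, so it takes at least $k+1$ values, a contradiction.

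Suppose instead that $\mu<4ks$. Then all degrees are at most $4k$, and $q\ge s>25k^2$. More than $12k^2$ vertices of $X$ have a common degree $a\ge2$, and more than $12k^2$ vertices of $Y$ have a common degree $b\ge2$. On these vertices form $k+1$ disjoint complete bipartite graphs, each with $b$ vertices in $X$ and $a$ in $Y$. This uses at most $8k^2$ vertices of each part, and (L1) realizes the degrees of the rest. A 2-switch on cycle edges from two components, respecting the bipartition, merges them into one component that contains a cycle. Doing this $k$ times gives $k+1$ values for the number of components, again a contradiction.
\end{proof}

A frame \emph{respects classes} if its layers, its sides, its sets of leaves, and $S$ are unions of classes.

\begin{thm}\label{thm:frame}
If $G$ has at most $4k$ classes and $r(G)\le k$, then $G$ has a numerical $O(k^9)$-frame that respects classes.
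\end{thm}
\begin{proof}
By Lemma~\ref{lem:jdm}(a) we may assume that $G$ is balanced. Put
\[T=1000k,\qquad E=4kT,\qquad K=100k^3,\qquad L=10^4k^3,\]
so that $L>E+K$. A class is \emph{large} if it has at least $L$ vertices and \emph{small} otherwise. Let $S$ be the union of the small classes. A pair of classes, possibly equal, is \emph{relevant} if it includes a large class. In that case $m\ge T$ or $\mb\ge T$ on the pair, and the pair is \emph{mixed} if both hold. Let $M$ be the graph of mixed pairs, with loops allowed.

Define a digraph $\Gamma$ with two nodes $X^+,X^-$ for each class $X$. For each relevant ordered pair $(X,Y)$, include the arc $X^+\to Y^-$ if $m(X,Y)\ge T$ and the arc $Y^-\to X^+$ if $\mb(X,Y)\ge T$. The argument is divided into five facts.

\fact{1} Every directed cycle of $\Gamma$ has length $2$. Each component of $M$ is a star (possibly a single class), two adjacent large classes with small pendant classes, or a large looped class with small pendant classes. At most one component has a loop.

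\emph{Proof.} Given a directed cycle of length at least $4$, set $R(X,Y)=-1$ for its arcs $X^+\to Y^-$, set $R(X,Y)=1$ for its arcs $Y^-\to X^+$, and let the other entries of $R$ be $0$. All row and column sums of $R$ vanish. Since $T\ge2k$, Lemma~\ref{lem:jdm}(a) applies to $m+j(R+R^{\mathsf T})$ for $0\le j\le k$. As $r(G)\le k$, we must have $R+R^{\mathsf T}=0$, and so all pairs used by the cycle are mixed. For a $4$-cycle $R$ has rank one and cannot be antisymmetric. Hence $\Gamma$ has no directed $4$-cycle.

Call a walk in $M$ \emph{reduced} if classes two steps apart on it are distinct. The ends of a reduced walk $X,Y,X',Y'$ are both small, since otherwise $X^+,Y^-,X'^+,Y'^-$ would form a directed $4$-cycle in one of its two orientations. There is consequently no reduced walk with four steps, as its first two classes would both be small. A longer directed cycle of $\Gamma$ would give such a walk, which proves the first assertion.

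A loopless component of $M$ is thus a tree of diameter at most $3$. If the diameter is $3$, its pendant classes are small, so its two centers are large. Suppose that $Y$ has a loop, so that $Y$ is large, and let $X\ne Y$ be a neighbor. The walk $X,Y,Y,X$ shows that $X$ is small, and walks $Y,Y,X,X'$ show that $X$ has no neighbor $X'\ne Y$. Finally, loops at two classes $X,Y$ would give a directed $4$-cycle on $X^+,X^-,Y^+,Y^-$.

\fact{2} There is a layering whose layers are the components of $M$, with a looped component as layer $0$ and with the bipartitions of the others as sides. A relevant pair of classes is free exactly when it is mixed, and it contains fewer than $T$ ordered stray pairs.

\emph{Proof.} Assign distinct powers of $3$ to the strong components of $\Gamma$ so that the resulting function $\psi$ on the nodes never increases along an arc. (Strong components are ordered similarly in the 2-satisfiability algorithm of~\cite{APT}.) Put $w(X)=\psi(X^+)-\psi(X^-)$. On a relevant pair, $m(X,Y)\ge T$ gives arcs $X^+\to Y^-$ and $Y^+\to X^-$, so $w(X)+w(Y)\ge0$. Likewise $\mb(X,Y)\ge T$ implies $w(X)+w(Y)\le0$. This bounds the stray pairs.

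By Fact 1, $X^+$ and $Y^-$ share a strong component exactly when $M$ has an odd walk from $X$ to $Y$, and $X^+$ and $Y^+$ do so exactly when there is an even walk. A sum of two powers of $3$ determines its summands, and only a looped component has odd closed walks. Since there is at most one such component, $w(X)=-w(Y)$ holds exactly when there is an odd walk, and $w(X)=w(Y)$ exactly when there is an even one. So the layers are as stated. In each shape listed in Fact 1, every relevant free pair is an edge of $M$.

\medskip
For a large class $Y$, let $U(Y)$ be the union of its neighbors in $M$, and let $C(Y)$ be the number of free pairs at a vertex of $Y$. Fewer than $E$ ordered stray pairs begin in $Y$, so some $y_0\in Y$ lies on no stray pair. Write $g(y)$ for the number of free edges at $y$, and put $D(Y)=g(y_0)$. Since the vertices of $Y$ have equal degrees,
\begin{equation}\label{eq:D}
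\sum_{y\in Y}|g(y)-D(Y)|<E.
\end{equation}
Call $Y$ \emph{wide} if $2\le D(Y)\le C(Y)-2$. If $Y$ is not wide, then it has excess less than $E$ for a suitable choice of links: edges if $D(Y)\le1$, and nonedges if $D(Y)\ge C(Y)-1$.

\fact{3} If $Y$ is wide, then $U(Y)$ consists of one class and at most one further vertex.

\emph{Proof.} Otherwise, as $C(Y)\ge4$, we can split $U(Y)$ into two unions of classes, the first containing distinct vertices $u_1,u_2\ne y_0$ and the second containing distinct vertices $u_3,u_4\ne y_0$. Let $N$ be the neighborhood of $y_0$ in $U(Y)$. By adding or removing at most two vertices, turn $N-\{u_1,\dots,u_4\}$ into a set $N_0\subseteq U(Y)-\{y_0,u_1,\dots,u_4\}$ of size $D(Y)-2$. Let $z_{ij}$ be the profile that $y_0$ would have with $N_0\cup\{u_i,u_j\}$ in place of $N$. Then
\[z_{13}+z_{24}=z_{12}+z_{34},\]
and $z_{12}$ differs from the other three vectors. Since $G$ is balanced, the $X$-entry of each is within $7$ of $m(Y,X)/|Y|$.

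Assign $z_{13}$ to $k$ vertices of $Y$ and $z_{24}$ to $k$ others. If $XY$ is mixed, the number of adjacencies to $X$ that they use is at most
\[2k\big(m(Y,X)/|Y|+7\big)\le m(Y,X),\]
and similarly they use at most $\mb(Y,X)$ nonadjacencies. If $w(X)+w(Y)<0$, they use no adjacencies, and the $m(Y,X)<T\le|Y|-2k$ adjacencies fit on the other vertices. The case $w(X)+w(Y)>0$ is complementary. We may therefore deal the unused adjacencies to the other vertices of $Y$ without exceeding any capacity. For $0\le j\le k$, now replace $j$ pairs $z_{13},z_{24}$ by $z_{12},z_{34}$.

To apply Lemma~\ref{lem:jdm}(b), we check that the $Y$-entries form a graphic list. If $YY$ is not mixed, then up to complementation they are zeros and ones with even sum. If $YY$ is mixed, then by Lemma~\ref{lem:one}, up to complementation, they are at most $9$ and have an even sum of at least $1000$. Such a list satisfies the $i$th Erd\H{o}s--Gallai inequality trivially for $i\ge10$. For $i\le9$ the left side is at most $81$, and more than $100$ later entries are positive.

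All $k+1$ assignments are thus realized. They have different numbers of vertices of $Y$ with profile $z_{12}$, contradicting $r(G)\le k$.

\fact{4} A layer that is a star with a small center $X$ can be given type (I) with excess $O(k^7)$, by detaching classes at the cost of $O(k^2)$ stray pairs.

\emph{Proof.} Every pendant class $Y$ is large. By Lemma~\ref{lem:two} and~\eqref{eq:D}, $D(Y)\in\{0,1,|X|-1,|X|\}$. Different pendant classes have different values of $D$, since they have the same value of $w$ and different degrees. Detach those with $D\in\{0,|X|\}$, each at a cost of fewer than $E$ stray pairs. If at most one pendant class remains, let its side be the set of leaves.

Otherwise exactly two remain, with $D(Y_1)=1$ and $D(Y_2)=|X|-1\ge2$. Suppose that both have at least $(k+1)L$ vertices. By~\eqref{eq:D} and balance, every vertex of $X$ then has at least $k$ neighbors and $k$ nonneighbors in each. Choose $x\in X$ with the most neighbors in $Y_1$, and choose another $x'\in X$. For $0\le j\le k$, add $j$ to the $Y_1$-entry of the profile of $x$, subtract $j$ from its $Y_2$-entry, and do the opposite at $x'$. Lemma~\ref{lem:jdm}(b) gives $k+1$ realizations, distinguished by the largest $Y_1$-entry in $X$. This is impossible.

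Hence one of the two classes meets fewer than $(k+1)L^2$ free pairs. Choose the links to suit the other, and let $Y_1\cup Y_2$ be the set of leaves.

\fact{5} Every other layer can be given one of the three types with excess $O(k^3)$, by detaching at most one class at the cost of $O(k^4)$ stray pairs.

\emph{Proof.} A star whose center is large and not wide has type (I), with the center as its set of leaves. By Facts 1 and 3, every remaining layer consists of a mixed pair $X,Y$ with $|X|\le|Y|$, together with small classes. Here $X=Y$ in the looped case. Moreover, either $X$ is large, or $Y$ is a wide class forming a whole side and $U(Y)$ is $X$ with at most one further vertex.

By Lemmas~\ref{lem:one} and~\ref{lem:two}, we may pass to the complement in treating this layer and assume that $m(Y,X)\le|Y|+K$. Take edges as links. If $X$ is large, then neither $X$ nor $Y$ has $D\ge C-1$. Indeed, this would give $\mb(Y,X)\le|Y|+E$, whereas $m(Y,X)+\mb(Y,X)\ge(L-1)|Y|$.

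If $D(Y)\le1$, then $Y$ has excess less than $E$. Otherwise $Y$ is wide, and $U(Y)$ is $X$ with at most one further vertex. By~\eqref{eq:D}, $\sum_{y\in Y}g(y)>2|Y|-E$. So the further vertex exists and is adjacent to all but at most $E+K$ vertices of $Y$. It forms a class by itself, and we detach it at a cost of at most $E+K+|S|$ stray pairs. The numbers of links at the vertices of $Y$ are now level with sum at most $|Y|+K$, so $Y$ has excess at most $K$.

If $X$ is small, the layer has type (I). If $X=Y$, or if $X$ is large with $D(X)\le1$, it has type (III). In the remaining case $X\ne Y$ is wide. By Fact 3 the side $U(X)$ consists of $Y$ and at most one more vertex, and $X$ is the only large class on the other side. The layer then has type (I) or (II), with $Y$ as its set of leaves.

\medskip
We have $|S|\le4kL=O(k^4)$. The number of stray pairs is at most $|S|^2+(4k)^2T+O(k^5)=O(k^8)$. We have thus built an $O(k^8)$-frame that respects classes and has $\ell\le4k$, and Lemma~\ref{lem:transfer} finishes the proof.
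\end{proof}

Theorem~\ref{thm:tame}(a) now follows from Lemmas~\ref{lem:product} and~\ref{lem:transfer} and Theorems~\ref{thm:degrees}, \ref{thm:converse}, and~\ref{thm:frame}.

\section{Hereditary $k$-unigraphs}\label{sec:her}

We next bring in the hypothesis on induced subgraphs. It limits the sizes of the stars and eliminates layers of type (II). Together with Lemma~\ref{lem:product} and Theorem~\ref{thm:converse}, the following result proves Theorem~\ref{thm:tame}(b).

\begin{thm}\label{thm:strong}
An indecomposable graph $G$ with $h(G)\le k$ is an expanded spider or is strongly $c$-tame, where $c$ is bounded by a polynomial in $k$.
\end{thm}
\begin{proof}
Suppose that $G$ is not an expanded spider. Two vertices are \emph{twins} if they have the same neighbors apart from each other. We first observe that shrinking a set of pairwise twins, while keeping at least two of them, leaves an indecomposable graph that is not an expanded spider.

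Indeed, suppose that the smaller graph is $(H,A,B)\circ H_0$. Of two nonadjacent twins, one lies in $A$ or $V(H_0)$. Of two adjacent twins, one lies in $B$ or $V(H_0)$. Restoring the deleted vertices to that set would decompose $G$. In an expanded spider, vertices on different sides have different degrees, and no two vertices of $Q$ are twins. Twins therefore lie in $P$, and restoring the deleted ones would make $G$ an expanded spider.

Take the frame given by Theorems~\ref{thm:degrees} and~\ref{thm:frame}, and let $Z$ be the core. Consider a layer of type (I) or (II), with $Q$ as its side without leaves. For $x\in Q-Z$, the leaves linked to $x$ lie outside $Z$. They have no other links and lie on no stray pairs, so they are pairwise twins.

Suppose that $4k+1$ vertices of $Q-Z$ are each linked to at least $8k+2$ leaves. Delete leaves until these numbers are $2,4,\dots,8k+2$. Each of these vertices has at most one other link, to $e$, so they now have distinct degrees. By our observation, this induced subgraph contradicts Theorem~\ref{thm:degrees}. Thus all but at most $4k$ vertices of $Q-Z$ have at most $8k+2$ links. Enlarge $S$ to contain $Z$ and these exceptions from every layer. Then $f(v)\le8k+2$ for all $v\notin S$.

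It remains to treat a layer of type (II). The vertices of $Q-Z$ have a common number of links. If this number is at most $1$, we may declare the layer to be of type (III). Otherwise each of them is linked to a leaf.

Suppose that $Q-Z$ contains a set $Q_1$ of $k+1$ vertices linked to $e$ and a set $Q_2$ of $k+1$ vertices not linked to $e$. Take the subgraph induced by $e$, $Q_1\cup Q_2$, and one leaf linked to each vertex of $Q_1\cup Q_2$. It has no stray pairs, so it is split. Every vertex has a neighbor and a nonneighbor on the opposite side, so the clique vertices have larger degrees than the others. It follows that $\{e\}$ and $Q_1$ are classes of this subgraph. For $x\in Q_1$ and $x'\in Q_2$ with leaf $v'$, a 2-switch replaces the links $ex,x'v'$ by $ex',xv'$. Repeating this on disjoint pairs $x,x'$ gives $k+2$ values of $m(\{e\},Q_1)$, a contradiction.

Hence $e$ is linked to at most $k+|Z|$ vertices of $Q$, or to all but at most that many. In the first case make $e$ a leaf, and in the second detach it. The layer now has type (I), and all parameters remain polynomial in $k$.
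\end{proof}

\begin{defn}\label{def:pattern}
A \emph{pattern} is a graph $F$ with disjoint vertex sets $L_1,\dots,L_s$, called \emph{limbs}, and a symmetric relation $\sim_i$ on each $L_i$. For integers $n_i\ge0$, the \emph{expansion} $F(n_1,\dots,n_s)$ is formed by replacing each $L_i$ with $n_i$ copies of itself. Copies of $u,v\in L_i$ lying in different copies of $L_i$ are adjacent when $u\sim_iv$. All other adjacencies are inherited from $F$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $G$ be strongly $c$-tame, with core $Z$. The links on $V(G)-Z$ form stars with at most $c+1$ vertices, where an isolated vertex counts as a star. Adjacency between different stars depends only on the values of $w$. Call two stars alike if a bijection between them preserves adjacency, $w$, and neighborhoods in $Z$. The number of kinds of star is bounded in terms of $c$. Keeping $Z$, and one star of each kind as a limb, shows that $G$ is an expansion of one of finitely many patterns depending only on $c$.

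Take $c$ from Theorem~\ref{thm:strong}, and let $F$ be one of these patterns. Call $(n_1,\dots,n_s)$ \emph{good} if $h(F(n_1,\dots,n_s))\le k$. The vectors that are not good form an upward-closed set, which has finitely many minimal elements by Dickson's lemma. If $N$ exceeds all of their coordinates, then goodness depends only on the numbers $\min\{n_i,N\}$.

For each good vector in $\{0,\dots,N\}^s$ make a new pattern as follows. If $n_i<N$, include $n_i$ copies of $L_i$ as vertices in no limb. If $n_i=N$, keep $L_i$ as a limb. The expansions of the new patterns are exactly the good expansions of $F$. Let $\Pat_k$ be the set of all patterns obtained in this way, over all $F$.

Every expansion of a member of $\Pat_k$ has $h\le k$, and every indecomposable graph with $h\le k$ is such an expansion or an expanded spider. Expanded spiders have $h=1$ by Theorem~\ref{thm:barrus}, so Lemma~\ref{lem:product} gives the result.
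\end{proof}

For the forbidden subgraphs we use a labeling argument that goes back to Pouzet~\cite{Pouzet}. Recall that a set is \emph{well-quasi-ordered} if every infinite sequence in it has a term that is at most some later term. This property passes to finite unions and finite products. By Higman's lemma~\cite{Higman}, it also passes to finite sequences, where one sequence is at most another if it is termwise at most a subsequence of it.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Label vertices from a fixed finite set, and order labeled graphs by label-preserving induced embeddings. A labeled expansion of a given pattern is described by the labels outside the limbs and the number of copies of each labeled limb. These graphs are therefore well-quasi-ordered. A labeled expanded spider other than $K_1$ has one of four forms. It is described by a sequence with one term for each $u\in Q$, recording the label of $u$ and the number of vertices of each label in $\varphi^{-1}(u)$. These graphs too are well-quasi-ordered.

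Now record in the labels which side of its canonical component a vertex belongs to. Apply Higman's lemma to the sequences $G_t,\dots,G_1$, comparing the components $G_0$ separately. By part (a), the labeled hereditary $k$-unigraphs are well-quasi-ordered.

Suppose that $F_1,F_2,\dots$ are pairwise nonisomorphic minimal forbidden induced subgraphs. Choose $v_i\in V(F_i)$, and label the vertices of $F_i-v_i$ by their adjacency to $v_i$. One of these labeled graphs embeds in a later one. Then $F_i$ is induced in $F_j$ for some $i<j$, contradicting minimality.
\end{proof}

\section{Recognition from degree sequences}\label{sec:alg}

In this section we use cores to list the realizations of a degree sequence without writing down all their edges. Arithmetic on integers of $O(\log n)$ bits has unit cost.

\begin{proof}[Proof of Theorem~\ref{thm:tame}\textup{(c)}]
Compute the degree sequences of the canonical components. By Lemma~\ref{lem:product} we may treat them separately. Set aside the hereditary unigraphs, which include the expanded spiders, using Theorem~\ref{thm:barrus}. If another component has more than $4k$ classes, then $r>k$. Otherwise it has $2^{O(k\log(k+1))}$ candidate frames that respect classes, and we test the numerical conditions of Theorem~\ref{thm:frame} on each. If none passes, then $r>k$.

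Fix a frame that passes. By Lemma~\ref{lem:transfer} it is an $O(k^9)$-frame of every realization. Because it respects classes, an isomorphism between realizations carries core to core. By Lemma~\ref{lem:core}, the isomorphism classes of realizations correspond bijectively to the isomorphism types of degree-labeled cores that occur. Cores have $O(k^{18})$ vertices, so the candidate types can be listed in time exponential in a polynomial in $k$.

To test a candidate, place it on a set $Z$ of vertices with the prescribed degrees. All pairs not contained in $Z$ are to be nonstray, so the degree sequence dictates the degrees in the graph $H$ of links not contained in $Z$. Try to build $H$ in the form found in the proof of Lemma~\ref{lem:core}. In type (II), first choose the neighbors of $e$ in $Q-Z$. Then give each center the required number of leaves outside $Z$ that need a link. In type (III), match the remaining such leaves along free pairs. Accept the candidate if the result is a realization with core $Z$.

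That proof shows that the choices made are immaterial, so a candidate is accepted exactly when it occurs. As $H$ has $O(n)$ edges, each test takes time linear in $n$ and polynomial in $k$. The number of accepted candidates is the value of $r$ for the component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Fix $k$ and run the preceding algorithm, rejecting if $r>k$. Each realization of a component that it lists is encoded by the union of $H$ and the graph on its core, with vertices colored by $w$ and by membership in $Z$. Adjacency in the realization is a Boolean function of adjacency and colors in this encoding. Deleting the boundedly many vertices of $Z$ leaves a star forest, so we have a tree decomposition of bounded width.

By part (b), each condition $h\le j$ with $j\le k$ is a first-order property of the encoding. Courcelle's theorem~\cite{Courcelle} states that a fixed monadic second-order property can be tested in linear time, given a tree decomposition of bounded width. We thus obtain $\min\{h,k+1\}$ for every realization of every component. By Lemma~\ref{lem:product}, the products of the least and of the greatest values answer the two questions about the degree sequence.

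If a graph is given by adjacency lists, its degrees and a scan of its edges locate $Z_1$ in each component. Finding $Z$ then takes one pass over the component for each of boundedly many leaves. Its core identifies the component among the listed realizations.
\end{proof}

We close by returning to the classes in~\eqref{eq:chain}. Theorem~\ref{thm:barrus} says that $\Pat_1$ may be taken to consist of three patterns: $C_5$ with no limbs, the pattern for $K_{1,a}+bK_2$, and its complement. All three types of layer already appear in Tyshkevich's list of indecomposable unigraphs. Expanded spiders have type (I), and $K_{1,a}+bK_2$ has type (III). Type (II) appears in the split graphs whose clique vertices have equal degrees and whose other vertices, with one exception, are pendant. Theorem~\ref{thm:tame} shows that these same types, with polynomially many exceptions, account for every degree sequence with at most $k$ realizations.

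\end{document}
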